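\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Nonlocal Hamiltonian operators of hydrodynamic type with finite tails:
Darboux integrability and the minimal length of the tail}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A semi-Hamiltonian system carries a family of diagonal metrics depending on $n$
functions of one variable. Ferapontov and Pavlov showed that, for linearly
degenerate systems, each of these metrics generates a Hamiltonian operator with a
finite nonlocal tail. We determine all systems with this property. They are
exactly the generalized reciprocal transforms of decoupled systems or,
equivalently, the Darboux integrable ones. For these systems we describe all
finite tails and, in the nondegenerate case, compute the least length of the tail
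of a generic metric. We also prove that the length $2(n-1)$, found by Ferapontov
and Pavlov for the system $R^i_t=(\sum_m R^m-R^i)R^i_x$, is the least possible
for a generic metric.
\end{abstract}

\section{Introduction}

Semi-Hamiltonian systems in Riemann invariants,
\begin{equation}
R^i_t=v^i(R)R^i_x,\qquad i=1,\dots,n,  \label{sys}
\end{equation}
are the diagonal systems of hydrodynamic type to which Tsarev's generalized
hodograph method applies \cite{ts}. Such a system determines a family of metrics
\begin{equation}
g^{ii}=\frac{f_i(R^i)}{H_i^2},\qquad
\partial_j\ln H_i=\frac{\partial_jv^i}{v^j-v^i}\quad (i\neq j),  \label{met}
\end{equation}
where $f=(f_1,\dots,f_n)$ are arbitrary nonvanishing functions. A flat member of
the family gives a local Hamiltonian structure of Dubrovin--Novikov type
\cite{dn}. More generally, Ferapontov \cite{f91} showed that an expansion of the
curvature,
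\begin{equation}
R^{ij}_{ij}=\sum_{\alpha=1}^N\eta_\alpha w^i_\alpha w^j_\alpha,\qquad
\eta_\alpha=\pm1,\quad i\ne j,  \label{exp}
\end{equation}
in the speeds $w^i_\alpha$ of commuting flows makes the system Hamiltonian with
the operator
\begin{equation}
J^{ij}=g^{ii}\delta^{ij}\frac{d}{dx}-g^{ii}\Gamma^j_{ik}R^k_x
+\sum_{\alpha=1}^N\eta_\alpha w^i_\alpha R^i_x
\left(\frac{d}{dx}\right)^{-1}w^j_\alpha R^j_x.  \label{op}
\end{equation}
The last sum is the {\it tail}, and $N$ is its {\it length}. Geometrically, the
metric is realized on a submanifold of codimension $N$ with flat normal bundle in
a pseudo-Euclidean space, the $R^i$ being curvature line coordinates.

Expansions with infinitely many terms were constructed by Bogdanov and Ferapontov
\cite{bf} from formal Baker--Akhiezer functions, and by Gibbons, Lorenzoni and
Raimondo \cite{glr}, as contour integrals, for reductions of the Benney chain.
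Some systems, however, have a {\it finite} tail for {\it every} $f$. Ferapontov
and Pavlov \cite{fp} name two such classes, Temple systems and linearly
degenerate systems. They treat the second by proving that a generalized
reciprocal transformation takes a local operator to one with a finite tail. Their
transformation law has since been extended to nonlocal operators \cite{ag} and to
dispersive ones \cite{lz, lsv}; see also the recent paper \cite{lov}. These
results give sufficient conditions for a finite tail and upper bounds for its
length. We know of no earlier description of all systems with finite tails for
every $f$, nor of a determination of the least length for generic $f$.

We prove that the following properties of a smooth semi-Hamiltonian system are
equivalent (Theorem 4):

\medskip
1. every metric (\ref{met}) has a finite tail;

2. one generic metric (\ref{met}) has a finite tail;

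3. the system is a generalized reciprocal transform of a decoupled one;

4. the system is Darboux integrable.
\medskip

\noindent Thus the construction of \cite{fp}, applied to arbitrary decoupled
flows, accounts for all such systems. For any other system, a finite tail forces
one of the functions $f_m$ to satisfy an ordinary differential equation
(Theorem 2).

For a Darboux integrable system we reduce the description of all finite tails to
$n$ independent problems in one variable (Theorem 3). The general commuting flow
of such a system is a differential expression in $n$ arbitrary functions, of
orders $r_1\le\dots\le r_n$, say. Let $N(f)$ be the least length of a tail. With
the orders taken as small as possible, we prove that for generic $f$
\begin{equation*}
N(f)\ge r_{n-1}+r_n,
\end{equation*}
and that, under a nondegeneracy condition which is automatic for $n=2$,
\begin{equation*}
N(f)=r_1+r_2+\sum_{m=3}^n(2r_m-1),
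\end{equation*}
provided $r_2\geq 1$ (Theorem 5). For degenerate systems with $n\ge3$ we obtain,
in general, only upper and lower bounds. These coincide for linearly degenerate
systems in general position.

As an illustration, consider the $\varepsilon$-systems \cite{pav} and their
metrics,
\begin{equation}
R^i_t=\Big(R^i+\varepsilon\sum_{k=1}^nR^k\Big)R^i_x,\qquad
g^{ii}=f_i(R^i)\prod_{k\ne i}|R^i-R^k|^{-2\varepsilon}.  \label{eps}
\end{equation}
For generic $f$ we find
\begin{equation}
N(f)=\begin{cases}
2|\varepsilon|(n-1), & \varepsilon=-1,-2,\dots,\\
2\varepsilon(n-1)-n+2, & \varepsilon=1,2,\dots,\\
\infty, & \varepsilon\notin\mathbb Z.
\end{cases}  \label{table}
\end{equation}
The case $\varepsilon=-1$ is, up to the sign of $t$, the principal example of
\cite{fp}, so the tail of length $2(n-1)$ constructed there is optimal. For $n=2$,
system (\ref{eps}) describes a polytropic gas with the exponent
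$\gamma=(2\varepsilon+3)/(2\varepsilon+1)$. Hence $N(f)=2$ for $\gamma=5/3$,
$N(f)=4$ for $\gamma=7/5$, and $N(f)=\infty$ for the shallow water equations. The
details are given in section 6.

\section{Nonlocal tails in terms of rotation coefficients}

All functions are real and $C^\infty$, $n\ge2$, and the speeds $v^i$ are pairwise
distinct. A {\it box} is a product of coordinate intervals. A property holds
{\it locally} if it holds near each point of a dense open set. From now on there
is no summation over repeated indices.

Fix the Lam\'e coefficients $H_i$ and put $\beta_{ij}=\partial_iH_j/H_i$. The
commuting flows of (\ref{sys}) have speeds $w^i=X_i/H_i$, where
\begin{equation}
\partial_iX_j=\beta_{ij}X_i,\qquad i\neq j.  \label{lin}
\end{equation}
Let $S$ be the space of solutions of (\ref{lin}) on a box. A solution is uniquely
determined by the values of each $X_m$ on the $m$-th coordinate line through a
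given point, and these values are arbitrary \cite{ts}.

The curvature of (\ref{met}) is $R^{ij}_{ij}=-\Delta_{ij}/(H_iH_j)$, where
\begin{equation*}
\Delta_{ij}=f_i\partial_i\beta_{ij}+\tfrac12f_i'\beta_{ij}
+f_j\partial_j\beta_{ji}+\tfrac12f_j'\beta_{ji}
+\sum_{k\ne i,j}f_k\beta_{ki}\beta_{kj}.
\end{equation*}
So a finite tail for $f$ is a tensor
$K=\sum\eta_\alpha X^\alpha\otimes X^\alpha\in{\rm Sym}^2S$ such that
\begin{equation}
\sum_{\alpha=1}^N\eta_\alpha X^\alpha_iX^\alpha_j+\Delta_{ij}=0,\qquad i\neq j.
\label{gauss}
\end{equation}
The least number of terms needed to write $K$ is its rank. We define $N(f)$ as the
least rank of a tail for $f$ on any box, however small, and set $N(f)=\infty$ if
there is none. Both (\ref{gauss}) and (\ref{op}) are linear in the pair $(f,K)$.
Therefore all operators (\ref{op}) of a given system are mutually compatible.

Let $\mathbb F\subset\mathbb R$ be the countable field generated by the values of
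the $\beta_{ij}$ and of all their derivatives at points with rational coordinates.
We call $f$ {\it generic} if, for every $m$ and every rational $x_0$ in the domain
of $f_m$, the numbers $f_m(x_0),f_m'(x_0),f_m''(x_0),\dots$ are algebraically
independent over $\mathbb F$. This excludes countably many polynomial relations,
each of which defines a closed nowhere dense set of functions. By Baire's theorem,
generic $f$ form a residual set among smooth functions, and also among real entire
functions.

We shall use the fact that functions which are linearly independent on every
interval have a nonzero Wronskian on a dense open set.

\section{Reciprocal transforms of decoupled systems. Darboux integrability}

The central role is played by representations
\begin{equation}
\beta_{mi}=\sum_{a=1}^{r_m}s_{ma}(R^m)\,U^{ma}_i\quad\text{for all }i\neq m,
\qquad U^{ma}\in S,  \label{rep}
\end{equation}
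where $r_m=0$ is allowed. We always assume that the Wronskian of
$s_{m1},\dots,s_{mr_m}$ does not vanish. Locally this is achieved by taking $r_m$
minimal.

Suppose that (\ref{rep}) holds for all $m$ on a box, and put $r=\sum r_m$. Collect
all $U_i^{ma}$ into a row $U_i$ of length $r$. Place the $s_{ma}$ in the $m$-th
block of a column $s_m$, the other blocks being zero. Then
\begin{equation}
\beta_{mi}=U_is_m,\qquad \partial_mU_i=\beta_{mi}U_m,\qquad i\ne m.  \label{vec}
\end{equation}
Consider functions $F_m(R^m)$ and a column $\Phi$ with blocks $\Phi_m(R^m)$ such
that $\partial_m\Phi=s_mF_m$. By (\ref{vec}),
\begin{equation}
X_i=F_i+U_i\Phi  \label{sol}
\end{equation}
solves (\ref{lin}). This is a vectorial fundamental transformation of conjugate
nets (see, e.g., \cite{dsm}), applied to zero rotation coefficients.

The pair $(\Phi_m,F_m)$ amounts to a single free function $\varphi_m(R^m)$. If
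$r_m=0$, put $\varphi_m=F_m$. Otherwise, working in the $m$-th block, define a row
$\sigma(R^m)$ by $\sigma s_m^{(l)}=(-1)^l\delta_{l,r_m-1}$ for $l<r_m$.
Differentiation gives $\sigma^{(k)}s_m^{(l)}=(-1)^l\delta_{k+l,r_m-1}$ for
$k+l<r_m$. Hence the rows $\sigma,\dots,\sigma^{(r_m-1)}$ are independent, and the
formulae
\begin{equation}
\sigma^{(k)}\Phi_m=\varphi_m^{(k)}\quad(0\le k<r_m),\qquad
F_m=\varphi_m^{(r_m)}-\sigma^{(r_m)}\Phi_m  \label{jet}
\end{equation}
give a bijection between functions $\varphi_m$ and solutions of
$\Phi_m'=s_mF_m$.

Let $C_m$ be the space of smooth functions of $R^m$, and let $\pi_m$ be the
projection of $C=C_1\oplus\dots\oplus C_n$ onto $C_m$. Formulae (\ref{sol}) and
(\ref{jet}) define a linear map $p:C\to S$, of order $r_m$ in $\varphi_m$.

\begin{lemma}
Every $X\in S$ has a unique preimage under $p$ with a prescribed value of $\Phi$
at a given point. In particular, $E=\ker p$ has dimension $r$.
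\end{lemma}

\textbf{Proof.} We must solve $\partial_m\Phi=s_mF_m$ with $F_m=X_m-U_m\Phi$. By
virtue of this system, $\partial_kF_m=(\beta_{km}-U_ms_k)F_k=0$ for $k\ne m$. So
the system is completely integrable, and $F_m$ depends on $R^m$ only. $\square$

\medskip
The columns $\Phi$ corresponding to a basis of $E$ form an invertible matrix $T$,
and
\begin{equation}
\partial_mT=-s_mU_mT,\qquad \partial_m(T^{-1}\Phi)=T^{-1}s_mX_m.  \label{T}
\end{equation}

We now recall two notions. A set of commuting diagonal flows with times
$t^1=x,\ t^2=t,\ t^3,\dots$ can be specified by rows $u_i$, the speeds being
$u_{ib}/u_{i1}$. The flows are {\it decoupled} if one can take $u_i=u_i(R^i)$. A
{\it generalized reciprocal transformation} \cite{fp} is a change
$d\tilde t^a=\sum_b T^a_b\,dt^b$, where the rows of the invertible matrix $T(R)$
are conservation laws. The latter means that $\partial_iT=-s_iu_i$ for some
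columns $s_i$. The transformation replaces $u_i$ by $u_iT^{-1}$.

We call (\ref{sys}) {\it Darboux integrable} if, for each $m$, there is a nonzero
expression $I_m=\sum_{k}a_{mk}(R)\,\partial_m^kX_m$ which depends on $R^m$ only for
every $X\in S$. This is Darboux integrability of the linear system (\ref{lin}).
Agafonov \cite{aga} proved that it is equivalent to Darboux integrability of
(\ref{sys}) in the sense of characteristic distributions, and to the termination
of the Laplace sequences. We shall not need these equivalences. The next theorem is
auxiliary; for $n=2$ it is close to the classical theory of the Laplace cascade
\cite{dar}.

\begin{theorem}
The following properties, understood locally, are equivalent:

(a) representations (\ref{rep}) exist for all $m$;

(b) system (\ref{sys}) is obtained from decoupled flows by a generalized
reciprocal transformation;

(c) system (\ref{sys}) is Darboux integrable.
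\end{theorem}

\textbf{Proof.} None of these properties depends on the choice of the $H_i$.

(a)$\Rightarrow$(b). Adjoin $H_i$ and $v^iH_i$ to $U_i$ as its first two entries,
and two zeros to each $s_m$. Relations (\ref{vec}) persist, so the first system
(\ref{T}) has a solution equal to the identity at a given point. Put $u_i=U_iT$.
Then $\partial_mu_i=0$ for $m\neq i$, and $\partial_iT=-s_iu_i$. Thus $T$ takes the
decoupled flows $u_i$ to the flows $U_i$, the second of which is (\ref{sys}).

(b)$\Rightarrow$(a). The rows $u_i(R^i)$ are pairwise non-proportional, since the
$v^i$ are distinct. The compatibility conditions
$(\partial_js_i)u_i=(\partial_is_j)u_j$ therefore give $s_i=s_i(R^i)$. For
$U_i=u_iT^{-1}$ we get $\partial_mU_i=(U_is_m)U_m$, $m\ne i$. This is (\ref{vec})
with $H_i=U_{i1}$.

(a)$\Rightarrow$(c). Let $Q$ be a monic ordinary differential operator in $R^m$
annihilating $\pi_m(E)$. Using $F_m=X_m-U_m\Phi$ and $\partial_m\Phi=s_mF_m$, write
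$Q\varphi_m=I_m+\rho\Phi$, where $I_m$ is a differential expression in $X_m$ and
$\rho$ is a row. Evaluation on $E$ gives $\rho=0$. Hence $I_m=Q\varphi_m$ is the
required expression.

(c)$\Rightarrow$(a). Let $I_j$ have order $l_j$ and a nonvanishing leading
coefficient. By (\ref{lin}), the column $Y$ of all $\partial_j^kX_j$, $k<l_j$,
satisfies a system $\partial_jY=A_jY+B_jI_j$. The value of $Y$ at a point and the
functions $I_j(R^j)$ can be prescribed arbitrarily. Let $Z$ be a fundamental
matrix of the solutions with all $I_j=0$.

Fix $m$ and consider solutions with $I_j=0$ for $j\neq m$. Then $\Psi=Z^{-1}Y$
depends on $R^m$ only, and $\Psi'=sI_m$ with $s=Z^{-1}B_m$. The choice $I_m=1$
shows that $s=s(R^m)$. Locally, after a constant change of basis, the nonzero
components of $s$ have a nonzero Wronskian. We set the remaining components of
$\Psi$ to zero and parametrize $(\Psi,I_m)$ as in (\ref{jet}). This gives solutions
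$X_i=L_i\varphi$, where $\varphi(R^m)$ is arbitrary and the $L_i$ are differential
operators, not all zero.

Since $\partial_m\circ L_i=\beta_{mi}L_m$ for $i\neq m$, we have $L_m\neq0$. Let
$L_m$ have order $l$ and leading coefficient $c$. Then $L_i$ has order less than
$l$, and its coefficient of $\varphi^{(l-1)}$ is $c\beta_{mi}$. The equation
$\partial_iX_m=\beta_{im}X_i$ gives $c=c(R^m)$. If $l=0$, then $\beta_{mi}=0$.
Otherwise
\begin{equation*}
(l-1)!\,c\,\beta_{mi}=\big[L_i(R^m-\lambda)^{l-1}\big]_{\lambda=R^m},
\end{equation*}
and expansion in powers of $\lambda$ gives (\ref{rep}). $\square$

\section{A necessary condition for a finite tail}

The main result of this section shows that, in the absence of a representation
(\ref{rep}), the function $f_m$ cannot be arbitrary.

\begin{theorem}
Let $f$ have a finite tail on an open set. Suppose that, for some $m$, a
representation (\ref{rep}) exists on no open subset of it. Then, locally, along
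each $R^m$-line the function $f_m$ is a component of a solution $z$ of a finite
system $z'=\Omega$. Here $\Omega$ is a rational function, with nonvanishing
denominator, of $z$, of finitely many derivatives of the $\beta_{ij}$, and of
finitely many constants.

In particular, $f$ is not generic. If the $\beta_{ij}$ are analytic, then $f_m$ is
locally analytic. If they are rational, then $f_m$ locally satisfies an algebraic
differential equation.
\end{theorem}

\textbf{Proof.} Inside any given open subset choose a tail $X^1,\dots,X^N$ of the
least possible length. Then the $X^\alpha$ are linearly independent on every
smaller box. Write $X_j$ for the vector $(X_j^1,\dots,X_j^N)$, and $\partial^\mu$
for derivatives of any order in the variables $R^k$, $k\neq m$.

{\it Step 1.} Consider the rows
\begin{equation}
(\partial^\mu\beta_{mj},\ \partial^\mu X_j),\qquad j\neq m,\quad|\mu|\geq0.
\label{rows}
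\end{equation}
We claim that locally they have rank $N+1$. The argument is a variant of Goursat's
criterion for the termination of a Laplace sequence \cite{gou}.

Pass to a box on which the rank is constant. The common kernel $\mathcal N$ of the
rows is then a smooth vector bundle. If $k\neq m$, then $\partial_k$ takes each row
(\ref{rows}) to another such row, and hence takes sections of $\mathcal N$ to
sections of $\mathcal N$. So $\mathcal N$ depends on $R^m$ only. Its sections
$(c_0(R^m),c(R^m))$ are exactly the relations
\begin{equation}
c_0\beta_{mj}+c\cdot X_j=0,\qquad j\neq m.  \label{rel}
\end{equation}
By hypothesis, $c_0=0$ in every such relation. Put $\tau=c\cdot X_m$. Then
$\partial_j\tau=\beta_{jm}\,c\cdot X_j=0$ for $j\ne m$, so $\tau=\tau(R^m)$.
Applying $\partial_m$ to $c\cdot X_j=0$ we get $\tau\beta_{mj}+c'\cdot X_j=0$,
which is again of the form (\ref{rel}). Hence $\tau=0$ and $(0,c')$ is a section of
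$\mathcal N$. It follows that $\mathcal N$ is a constant subspace, and that its
elements satisfy $c\cdot X_i=0$ for all $i$, including $i=m$. The $X^\alpha$ are
independent, so $\mathcal N=0$.

{\it Step 2.} Choose $M$ such that the rows with $|\mu|\le M$ have rank $N+1$. Let
$z$ consist of $f_m$ and of the vectors $\partial^\mu X_j$, $j\ne m$, $|\mu|\le M$.
By (\ref{lin}), the vectors $\partial^\mu X_m$ with $1\le|\mu|\le M$ are linear in
$z$, with coefficients polynomial in derivatives of the $\beta_{ij}$. Applying
$\partial^\mu$ to (\ref{gauss}) with $i=m$, we obtain
\begin{equation*}
\tfrac12f_m'\,\partial^\mu\beta_{mj}
+\sum_\alpha\eta_\alpha X^\alpha_m\,\partial^\mu X^\alpha_j=P_{j\mu}.
\end{equation*}
Here $P_{j\mu}$ is a polynomial in $z$, in derivatives of the $\beta_{ij}$, and in
derivatives of the $f_k$, $k\ne m$. The last of these are constant along an
$R^m$-line. By Step 1, Cramer's rule expresses $f_m'$ and $X_m$ rationally in the
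same quantities. The equations
$\partial_m\partial^\mu X_j=\partial^\mu(\beta_{mj}X_m)$ now close the system
$z'=\Omega$.

At a rational point, this system places all derivatives of $f_m$ in a finitely
generated extension of $\mathbb F$. So $f$ is not generic. If the $\beta_{ij}$ are
analytic, so is the solution $z$. If they are rational, then $\mathbb R(R^m,z)$ is
a differential field of finite transcendence degree over $\mathbb R$, and the
derivatives of $f_m$ are algebraically dependent. $\square$

\section{All finite tails of Darboux integrable systems}

We begin with a problem in one variable. For a symmetric kernel $A(x,y)$ put
\begin{equation*}
A_{ab}(x)=\partial_x^a\partial_y^bA\big|_{y=x},\qquad
G_M(A)=(A_{ab})_{0\le a,b<M},
\end{equation*}
so that $A_{ab}'=A_{a+1,b}+A_{a,b+1}$. If $A$ is a sum of $N$ products of a function
of $x$ and a function of $y$, then ${\rm rank}\,G_M(A)\le N$.

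Given an integer $l\geq0$ and a function $f(x)$, we call $A$
{\it $(l,f)$-admissible} if
\begin{equation*}
G_l(A)={\rm diag}(0,\dots,0,-f).
\end{equation*}
For $l=0$ there is no condition. For $l\ge1$, admissibility implies
\begin{equation}
A_{ab}=0\quad(a+b<2l-2),\qquad A_{ab}=\pm f\quad(a+b=2l-2).  \label{anti}
\end{equation}
Indeed, if one antidiagonal of $(A_{ab})$ vanishes, then neighbouring entries of the
next one are opposite, and each antidiagonal $a+b\le2l-2$ meets $G_l$. In
particular,
\begin{equation}
\det G_{2l-1}(A)=\pm f^{2l-1}.  \label{det}
\end{equation}

\begin{lemma}
Let $f\neq0$ and $l\ge1$. Let $q_1,\dots,q_e$ have a nonvanishing Wronskian, and put
$Q=\sum_aq_a(x)q_a(y)$. If $0\le e<l$, then for any constant $c\ne0$ there is a
symmetric kernel $K'$ of rank at most $2l-1-e$ such that $cQ+K'$ is
$(l,f)$-admissible. If $e\ge l$ and $|c|$ is large, then near a given point there is
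such a kernel of rank at most $l$.
\end{lemma}

\textbf{Proof.} We first show that, whenever $G=G_M(A)$ is invertible, there is a
kernel $K'$ of rank $M$ with $G_M(K')=G$. Put $B=(A_{a+1,b})_{a,b<M}\,G^{-1}$. This
is a companion matrix, and $G'=BG+GB^T$. If $Y$ is a fundamental matrix of $Y'=BY$,
then $G=Y\eta Y^T$ with a constant symmetric $\eta$. The rows of $Y$ have the form
$\gamma,\gamma',\dots,\gamma^{(M-1)}$, and we take $K'=\gamma(x)\eta\gamma(y)^T$.

The kernel
\begin{equation*}
A^f=\frac{(-1)^l}{(2l-2)!}\,f\Big(\frac{x+y}{2}\Big)(x-y)^{2l-2}
\end{equation*}
is admissible. So it suffices to show that $G_M(A^f-cQ)$ is invertible, where
$M\ge l$ is the asserted rank. We have $G_M(Q)=WW^T$, where $W$ is the $M\times e$
matrix of derivatives of the $q_a$. If $e\ge l=M$, then $WW^T$ is positive definite,
and the claim holds for large $|c|$.

Let $e<l$ and $M=2l-1-e$. By (\ref{anti}), the first $e$ rows and columns of
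$G_M(A^f)$ vanish. The remaining block $\Sigma$ is antitriangular, with antidiagonal
entries $\pm f$. The top $e\times e$ block $W_0$ of $W$ is invertible. Subtracting
suitable combinations of the first $e$ rows and columns from the others, we reduce
$G_M(A^f-cQ)$ to the invertible matrix ${\rm diag}(-cW_0W_0^T,\Sigma)$. $\square$

\medskip
We identify ${\rm Sym}^2C_m$ with symmetric kernels of finite rank, and denote the
induced map ${\rm Sym}^2C\to{\rm Sym}^2S$ again by $p$.

\begin{theorem}
Let (\ref{rep}) hold for all $m$ on a box. The finite tails for $f$ on this box are
exactly the tensors
\begin{equation*}
K=p(K_1+\dots+K_n),
\end{equation*}
where $K_m\in{\rm Sym}^2C_m$ is $(r_m,f_m)$-admissible. Every $f$ has a tail of
length at most $\sum_{r_m>0}(2r_m-1)$.
\end{theorem}

\textbf{Proof.} Put $b_m=f_ms_m'+\frac12f_m's_m$. By (\ref{vec}),
$\partial_i\beta_{ij}=U_js_i'+(U_is_i)(U_js_i)$, so that
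\begin{equation}
\Delta_{ij}=U_ib_j+U_jb_i+U_i\Big(\sum_mf_ms_ms_m^T\Big)U_j^T.  \label{delta}
\end{equation}
For a tensor $\sum\eta_\alpha\varphi^\alpha\otimes\varphi^\alpha\in{\rm Sym}^2C$ and
two expressions $a,b$ linear in $\varphi\in C$, write
$\langle a,b\rangle=\sum\eta_\alpha a(\varphi^\alpha)b(\varphi^\alpha)$. By
(\ref{sol}),
\begin{equation}
\langle X_i,X_j\rangle=\langle F_i,F_j\rangle+U_i\langle\Phi,F_j\rangle
+U_j\langle\Phi,F_i\rangle+U_i\langle\Phi,\Phi^T\rangle U_j^T.  \label{XX}
\end{equation}

Consider a sum of admissible kernels. Then $\langle F_i,F_j\rangle=0$ for $i\ne j$.
Since $\sigma^{(k)}s_m=\delta_{k,r_m-1}$ for $k<r_m$, formulae (\ref{jet}) give
$\langle\Phi,\Phi^T\rangle=-\sum f_ms_ms_m^T$. Applying $\partial_m$ we get
$s_mh^T+hs_m^T=0$, where $h=\langle\Phi,F_m\rangle+b_m$. If $r_m>0$, then $s_m\ne0$
and so $h=0$. If $r_m=0$, both terms of $h$ vanish. Now (\ref{delta}) and (\ref{XX})
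give (\ref{gauss}). Lemma 2 with $e=0$ provides admissible kernels $K^0_m$ of rank
$2r_m-1$ for $r_m>0$, and we put $K_m^0=0$ for $r_m=0$. This proves the bound.

Conversely, let $K$ be a finite tail. By Lemma 1, $K=p(\sum K_m^0+L)$ for some
$L\in{\rm Sym}^2C$. From now on the brackets refer to $L$, so that
$\langle X_i,X_j\rangle=0$ for $i\neq j$. Choose a basis $e_1,\dots,e_r$ of $E$ such
that $T$ is the identity at a point $R_0$, and put
$\chi_i=T^{-1}\langle\Phi,X_i\rangle$. By (\ref{T}), for $j\ne i$,
\begin{equation*}
\partial_j\chi_i=T^{-1}s_j\langle X_j,X_i\rangle+\beta_{ji}\chi_j=\beta_{ji}\chi_j.
\end{equation*}
So the components $\chi^1,\dots,\chi^r$ belong to $S$. By Lemma 1, there is a unique
$\psi^a\in C$ such that $p(\psi^a)=\chi^a$ and, at $R_0$, $\Phi(\psi^a)$ is the $a$-th
column of $\frac12\langle\Phi,\Phi^T\rangle$. Replace $L$ by
\begin{equation*}
L-\sum_a(e_a\otimes\psi^a+\psi^a\otimes e_a).
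\end{equation*}
This does not change $p(L)$. For the new $L$ we have $\langle\Phi,X_i\rangle=0$
identically, and $\langle\Phi,\Phi^T\rangle=0$ at $R_0$. By (\ref{T}), the matrix
$\langle T^{-1}\Phi,(T^{-1}\Phi)^T\rangle$ is constant, hence zero. Then (\ref{sol})
gives $\langle\Phi,F_i\rangle=0$, and (\ref{XX}) gives $\langle F_i,F_j\rangle=0$ for
$i\neq j$.

By (\ref{jet}), it follows that $\langle\varphi_i(R^i),\varphi_j(R^j)\rangle=0$ for
$i\neq j$. Thus $L=\sum L_m$ with $L_m\in{\rm Sym}^2C_m$. Moreover, $G_{r_m}(L_m)=0$,
so the kernels $K_m=K_m^0+L_m$ are admissible. $\square$

\medskip
\textbf{Remark.} For $r_m=1$ one can take $K_m=\pm\sqrt{f_m(x)f_m(y)}$. Tails with $n$
terms of this form are known for the equations of chromatography \cite{f91}.

\medskip
We can now prove the criterion announced in the introduction.

\begin{theorem}
For a semi-Hamiltonian system the following properties, understood locally, are
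equivalent:

1. every metric (\ref{met}) has a finite tail;

2. the metric (\ref{met}) has a finite tail for one generic $f$;

3. the system is a generalized reciprocal transform of decoupled flows;

4. the system is Darboux integrable.
\end{theorem}

\textbf{Proof.} Generic $f$ exist, so 1 implies 2. Assume 2, and apply Theorem 2
successively for $m=1,\dots,n$. We find that every open set contains a box on which
(\ref{rep}) holds for all $m$. By Theorem 1 this property is equivalent to 3 and to
4, and by Theorem 3 it implies 1. $\square$

\section{The minimal length of the tail}

Let (\ref{rep}) hold for all $m$ on a box. We call this set of representations
{\it reduced} if, on every smaller box, each nonzero element of $E$ has at least two
nonzero components $\varphi_m$. We call it {\it nondegenerate} if all $n$ components
are nonzero. For $n=2$ the two notions coincide.

Reduced representations always exist locally. Indeed, an element of $E$ with only the
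$m$-th component gives a nontrivial relation $\sum_a\Phi_{ma}(R^m)U_i^{ma}=0$,
$i\neq m$, which allows one to remove a term from (\ref{rep}).

In this section we enlarge $\mathbb F$ by the Taylor coefficients, at rational points,
of a fixed basis of $E$. It remains countable.

\begin{theorem}
Let $r_1\le\dots\le r_n$, and let $f$ be generic. If the representations (\ref{rep})
are reduced, then
\begin{equation}
N(f)\ge r_{n-1}+r_n.  \label{low}
\end{equation}
If they are nondegenerate and $r_2\ge1$, then
\begin{equation}
N(f)=r_1+r_2+\sum_{m=3}^n(2r_m-1).  \label{exact}
\end{equation}
In the latter case, a tail of at most this length exists locally for every $f$.
\end{theorem}

\textbf{Proof.} Let $K=p(\sum K_m)$ be a tail on some box. Let $V_m\subset C_m$ be the
smallest subspace such that $K_m\in{\rm Sym}^2V_m$. The tensor $\sum K_m$ gives
$V=\bigoplus V_m$ a nondegenerate scalar product, in which the $V_m$ are mutually
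orthogonal. Put $E_0=E\cap V$, $e=\dim E_0$ and $P_m=\pi_m(E_0)\subset V_m$. The rank
of $K$ is the rank of the form $\sum K_m$ on the annihilator of $E_0$ in $V^*$, that
is,
\begin{equation}
{\rm rank}\,K=\dim E_0^\perp/(E_0^\perp\cap E_0)\ge\dim V-2e.  \label{rank}
\end{equation}

{\it Step 1.} We claim that
\begin{equation}
\dim V_m\ge2r_m-1,\qquad \dim V_m\ge\dim P_m+r_m.  \label{dim}
\end{equation}
We may assume $r_m\geq1$. The first inequality follows from (\ref{det}). For the
second, write $K_m=\sum c^{ab}\gamma_a(x)\gamma_b(y)$, where $\gamma_1,\dots,\gamma_d$
is a basis of $V_m$ whose first $d_0$ members form a basis of $P_m$. Fix a rational
point $x_0$. The $c^{ab}$ and the Taylor coefficients of
$\gamma_1,\dots,\gamma_{d_0}$ at $x_0$ lie in a finitely generated extension
$\mathbb F'$ of $\mathbb F$. Since $f$ is generic, some Taylor coefficient of $f_m$ at
$x_0$ is transcendental over $\mathbb F'$. Hence there is a derivation $D$ of the
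field $\mathbb R$ which vanishes on $\mathbb F'$ but not on this coefficient.

Let $D$ act coefficientwise on formal Taylor series at $x_0$. It commutes with
differentiation and with the substitution $y=x$. So the formal kernel
\begin{equation*}
DK_m=\sum_{a>d_0}\big(D\gamma_a(x)\,\gamma^a(y)+\gamma^a(x)\,D\gamma_a(y)\big),\qquad
\gamma^a=\sum_bc^{ab}\gamma_b,
\end{equation*}
is $(r_m,Df_m)$-admissible, and $Df_m\neq0$. Formula (\ref{det}), over the field of
formal Laurent series, gives $2(d-d_0)\ge2r_m-1$. This proves (\ref{dim}).

{\it Step 2: lower bounds.} Let $A_m$ be the orthogonal complement of $P_m$ in $V_m$.
Then $A_m\subset E_0^\perp$, and $\dim A_m\ge r_m$ by (\ref{dim}). In the reduced case
$A_m\cap E_0=0$. Thus $A_{n-1}$ and $A_n$ embed into the nondegenerate space
$E_0^\perp/(E_0^\perp\cap E_0)$, and their images are orthogonal to each other. The sum
of their dimensions is therefore at most ${\rm rank}\,K$, which proves (\ref{low}).

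In the nondegenerate case $\dim P_m=e$. We insert into (\ref{rank}) the second
inequality (\ref{dim}) for $m=1,2$, and the first one for $m\geq3$. This gives
\begin{equation*}
{\rm rank}\,K\ge(r_1+e)+(r_2+e)+\sum_{m\ge3}(2r_m-1)-2e,
\end{equation*}
which is the right-hand side of (\ref{exact}).

{\it Step 3: a tail of this length.} Now let $f$ be arbitrary. Put $e=r_2-1$ and choose
independent elements $q_1,\dots,q_e$ of $E$. By nondegeneracy, for each $m$ the
functions $\pi_mq_a$ locally have a nonzero Wronskian. Put
\begin{equation*}
Q_m=\sum_a\pi_mq_a\otimes\pi_mq_a,\qquad c_1=c,\qquad c_2=\dots=c_n=-(n-1)c,
\end{equation*}
with $c$ large. By Lemma 2 there are admissible kernels $K_m=c_mQ_m+K_m'$ with
\begin{equation*}
{\rm rank}\,K_1'\le r_1,\qquad {\rm rank}\,K_m'\le2r_m-1-e\quad(m\ge2).
\end{equation*}
For $m=1$ we used $e\ge r_1-1$, and we take $K_1'=0$ if $r_1=0$.

For each $a$, the solutions $y_m=p(\pi_mq_a)$ satisfy $\sum y_m=0$. Since
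$\sum1/c_m=0$, the form $\sum c_mt_m^2$ is degenerate on the hyperplane $\sum t_m=0$,
with null vector $t_m=1/c_m$. Hence $\sum c_my_m\otimes y_m$ has rank at most $n-2$.
Altogether, $p(\sum K_m)$ has rank at most
\begin{equation*}
e(n-2)+r_1+\sum_{m\ge2}(2r_m-1-e)=r_1+r_2+\sum_{m\ge3}(2r_m-1).\qquad\square
\end{equation*}

\textbf{Remark.} In degenerate cases the bound (\ref{low}) can be attained by the tails
of Ferapontov and Pavlov \cite{fp}, which in our notation are as follows. Suppose that
(\ref{vec}) holds with rows $U_i$ and columns $s_m(R^m)$ of length $d$, without any
block structure. Choose matrices $\Theta_m(R^m)$ with $\Theta_m'=s_mb_m^T$ and
$\Theta_m+\Theta_m^T=f_ms_ms_m^T$. The rows $Z_i=b_i^T+U_i\sum_m\Theta_m$ solve
(\ref{lin}), and (\ref{delta}) reads $\Delta_{ij}=Z_iU_j^T+U_iZ_j^T$. Thus
\begin{equation}
N(f)\le2d.  \label{fpb}
\end{equation}

\textbf{Example 1.} Linearly degenerate semi-Hamiltonian systems are described by
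St\"ackel matrices \cite{f91a}. Let $\gamma_m(R^m)$ be the columns of an invertible
$n\times n$ matrix $\Gamma$, normalized so that their last entries equal $1$. The speeds
are $v^i=(\Gamma^{-1})_{i2}/(\Gamma^{-1})_{i1}$. Let $U_i$ and $-s_m$ consist of the
first $n-1$ entries of the $i$-th row of $\Gamma^{-1}$ and of $\gamma_m'$, respectively.
Differentiating $\Gamma^{-1}$ we obtain (\ref{vec}) with $H_i=(\Gamma^{-1})_{i1}$ and
$d=n-1$.

Assume that the entries of each $\gamma_m$ have a nonzero Wronskian. Then we have
representations (\ref{rep}) with $r_m=n-1$. They are reduced: if $U_ic=0$ for all
$i\neq m$, then the column $(c,0)$ is proportional to $\gamma_m$, and hence vanishes. By
(\ref{low}) and (\ref{fpb}),
\begin{equation*}
N(f)=2(n-1)
\end{equation*}
for generic $f$. The Vandermonde matrix gives system (\ref{eps}) with $\varepsilon=-1$.
For $n\ge3$ this example also shows that (\ref{exact}) can fail without nondegeneracy.

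\medskip
\textbf{Example 2.} Consider (\ref{eps}) with $\varepsilon=-\kappa$, where $\kappa$ is a
positive integer, and take $H_i=\prod_{k\ne i}(R^i-R^k)^{-\kappa}$. The functions
\begin{equation*}
w^i(\lambda)=\frac{\prod_k(\lambda-R^k)^\kappa}{\lambda-R^i}
=\sum_{a=0}^{n\kappa-1}w^i_a\lambda^a
\end{equation*}
satisfy the equations of commuting flows,
$\partial_jw^i=\varepsilon(w^j-w^i)/(R^j-R^i)$. Moreover,
\begin{equation*}
\beta_{mi}=\frac{\varepsilon H_i}{(R^m-R^i)H_m}
=\frac{\varepsilon}{\kappa!}\,H_i\,\partial_\lambda^\kappa w^i\big|_{\lambda=R^m}.
\end{equation*}
These are representations (\ref{rep}) with $r_m=\kappa(n-1)$, and they use the same
solutions $H_iw^i_a$, $a\ge\kappa$, for all $m$.

To see that they are reduced, fix $R^m$. Let $c$ be a linear functional on polynomials
of degree less than $n\kappa$ which vanishes in degrees less than $\kappa$. Suppose that
$c(w^i)=0$ for $i\neq m$ and all $R^k$, $k\ne m$, in an open set. This is a polynomial
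identity, so we may set all these $R^k$ equal to $y$. Thus $c$ annihilates
$(\lambda-R^m)^\kappa(\lambda-y)^{\kappa(n-1)-1}$ for all $y$, hence all multiples of
$(\lambda-R^m)^\kappa$, and so $c=0$. Now (\ref{low}) and (\ref{fpb}) give the first line
of (\ref{table}).

\medskip
\textbf{Example 3.} Let $r_1,\dots,r_n$ be positive integers with sum $r$. Given
$\varphi\in C$, let $h(\lambda)$ be the polynomial of degree less than $r$ such that
$h^{(a)}(R^m)=\varphi_m^{(a)}(R^m)$ for all $m$ and $a<r_m$. Put
\begin{equation}
X_i=\varphi_i^{(r_i)}(R^i)-h^{(r_i)}(R^i).  \label{herm}
\end{equation}
Differentiating the interpolation conditions we get $\partial_mh=X_m\ell_m$, where
$\ell_m$ is the interpolating polynomial whose only nonzero datum is
$\ell_m^{(r_m-1)}(R^m)=1$. So (\ref{herm}) solves (\ref{lin}) with
$\beta_{mi}=-\ell_m^{(r_i)}(R^i)$. The choices $\varphi_m=(R^m)^r$ and
$\varphi_m=(R^m)^{r+1}$, for all $m$, give the solutions $H_i$ and $v^iH_i$, where
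\begin{equation*}
H_i=r_i!\prod_{k\ne i}(R^i-R^k)^{r_k},\qquad v^i=R^i+\sum_kr_kR^k.
\end{equation*}
The explicit solvability of these systems is known \cite{pav}.

Let $U^{ma}$ be the solution (\ref{herm}) with $\varphi_m=(R^m)^{a-1}$ and the other
components zero. Let $s_{ma}$ be the coefficient of $\lambda^{a-1}$ in
$(\lambda-R^m)^{r_m-1}/(r_m-1)!$. Then (\ref{rep}) holds, and (\ref{herm}) is the map
$p$. Here $\Phi_m$ consists of the coefficients, in powers of $\lambda$, of the Taylor
polynomial of degree $r_m-1$ of $\varphi_m$ at $R^m$. The kernel $E$ contains the
$n$-tuples $(q(R^1),\dots,q(R^n))$ with $q$ a polynomial of degree less than $r$, and
by Lemma 1 it contains nothing else. So the representations are nondegenerate, and
(\ref{exact}) applies. The case $r_m=\varepsilon$ is the second line of (\ref{table}).

\medskip
\textbf{Example 4.} Let $\varepsilon\notin\mathbb Z$ in (\ref{eps}). We show, by the
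classical Laplace cascade \cite{dar}, that (\ref{rep}) is impossible for $m=1$, and by
symmetry for every $m$. Otherwise $X_i=\delta_{i1}F_1+\sum_aU_i^{1a}\Phi_{1a}$ solves
(\ref{lin}) for an arbitrary $\varphi_1$. Put $x=R^1$, $y=R^2$ and $u=(w^1-w^2)/(x-y)$.
This is a nonzero differential expression in $\varphi_1(x)$, because $X_1$ has higher
order than $X_2$. Since $w^1_y=w^2_x=\varepsilon u$, we have
\begin{equation*}
(x-y)u_{xy}=bu_x-au_y,\qquad a=b=1+\varepsilon.
\end{equation*}
The leading coefficient $c$ of $u$ satisfies $(x-y)c_y=bc$, so $\tilde u=(x-y)u_y-bu$
has lower order than $u$. One checks that $\tilde u_x=(1-a)u_y$, and that $\tilde u$
satisfies the same equation with $(a-1,b+1)$ in place of $(a,b)$. As $a\neq1$ and
$b\ne0$, we have $\tilde u\neq0$. The parameters remain non-integer, so the order can be
lowered indefinitely, which is a contradiction.

Theorem 2 now gives the last line of (\ref{table}). It also yields explicit metrics
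without finite tails. For $n=2$ the coefficients
$\beta_{12}=-\beta_{21}=\varepsilon/(R^1-R^2)$ are rational, and by H\"older's theorem
Euler's gamma function satisfies no algebraic differential equation. So if $f_1$ is the
gamma function, the metric (\ref{eps}) has no finite tail on any open set, whatever
$f_2$ is.

\end{document}
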